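\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Inverse transmission eigenvalue problem]{On the inverse transmission eigenvalue problem with an integrable refractive index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a spherically symmetric refractive index $\rho$ in a ball of radius $b$ from the special transmission eigenvalues, assuming only that $\rho$ is nonnegative and integrable. Let $a=\int_0^b\sqrt{\rho}\,dr$. We prove that the eigenvalues determine $\rho$ in the class of all integrable indices with $a<b$, whereas every index with $a>b$ lies in an infinite-dimensional isospectral family. For $a=b$, one additional number is enough in a Besov class that contains the positive indices of bounded variation and those of H\"older class $C^{1/2}$. For the mixed problem with an arbitrary subspectrum we find the threshold between uniqueness and non-uniqueness, again without smoothness. Earlier results required $\rho$ to be at least piecewise $W_2^1$.
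\end{abstract}

\maketitle

\section{Introduction}

Let a bounded domain $\Omega$ be filled by a medium with refractive index $\rho$. A number $\lambda\in\C$ is a transmission eigenvalue if the system
\begin{equation*}
\begin{cases}
\Delta w+\lambda\rho w=0,\quad \Delta w_0+\lambda w_0=0 &\text{in }\Omega,\\
w=w_0,\quad \partial_{\mathbf n}w=\partial_{\mathbf n}w_0 &\text{on }\partial\Omega
\end{cases}
\end{equation*}
has a nontrivial solution. This non-selfadjoint problem of scattering theory goes back to Kirsch \cite{kir} and Colton--Monk \cite{colmon}. Suppose that $\Omega$ is the ball of radius $b$ in $\R^3$ and that $\rho$ depends only on the radial variable $r$. The eigenvalues with radial eigenfunctions are called special. They are the eigenvalues of the problem $Q(\rho)$:
\begin{equation}\label{Q}
-u''=\lambda\rho(r)u\quad(0<r<b),\qquad
u(0)=0=u'(b)\frac{\sin\sqrt\lambda b}{\sqrt\lambda}-u(b)\cos\sqrt\lambda b .
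\end{equation}
Whether they determine $\rho$ depends on the travel time
\[
a=\int_0^b\sqrt{\rho(r)}\,dr .
\]

Most of the literature concerns $\rho\in W_2^2$, or the Schr\"odinger form of \eqref{Q}. McLaughlin--Polyakov \cite{mcl} recovered an inner part of the medium, of travel time $|a-b|/2$, from an almost real subspectrum, and Bondarenko--Buterin \cite{bb} showed that these data are minimal. Aktosun--Gintides--Papanicolaou \cite{act} proved that the whole spectrum determines $\rho$ if $a<b$, and does so together with a constant $\gamma$ if $a=b$. Buterin--Yang--Yurko \cite{byy} showed that $\gamma$ cannot be omitted. For $a>b$, Wei--Xu \cite{wei} added norming constants to the data, while Xu--Yang--Buterin--Yurko \cite{xyby} prescribed $\rho$ on an outer layer of travel time at least $(a-b)/2$. See \cite{by,yb,xyby} for results with a part of the spectrum and \cite{bck} for solvability conditions.

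Less is known for rough media. Gintides--Pallikarakis \cite{gin} treated two smooth layers, using also the non-radial eigenfunctions. Liu--Lyu--Wei--Yang \cite{llwy}, whose paper is our starting point, extended the theorems of \cite{act,mcl} to piecewise $W_2^1$ indices with one jump. More recently Bu--Deng--Jiang--Zhang \cite{bu} considered piecewise $C^2$ indices with several small jumps, and $C^{1,1}$ indices. Under further conditions, including $\rho(b)\ne1$, they proved uniqueness when $\rho$ is known on an outer layer of travel time greater than $(a-b)/2$. They also found two isospectral two-layer media.

Here $\rho$ is an arbitrary nonnegative function in $L^1(0,b)$. It may be unbounded, discontinuous everywhere, or zero on a set of positive measure. We prove the following.
\begin{enumerate}
\item The spectrum determines $\rho$ in the class $a<b$ (Theorem \ref{less}). This removes all regularity assumptions from \cite[Theorem 5.4]{llwy}.
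\item \emph{Every} $\rho$ with $a>b$ lies in an infinite-dimensional isospectral family. If $b$ is the true radius of the scatterer, then knowing $\rho$ on an outer layer restores uniqueness when the travel time of the layer exceeds $(a-b)/2$, and never when it is smaller (Theorem \ref{greater}). For $a=b$ an arbitrarily thin layer of positive travel time is therefore enough.
\item For any subspectrum $\Lambda$, the mixed problem passes from uniqueness to non-uniqueness when twice the travel time of the unknown part crosses a Beurling--Malliavin radius $\tau(\Lambda)$ (Theorem \ref{sub}).
\item The borderline results \cite[Theorems 5.5 and 6.6]{llwy} hold for indices in the Besov space $B^{1/2}_{2,\infty}$ that are bounded above and away from zero (Theorems \ref{equal} and \ref{real}). In the second of them we need neither $\rho(b)=1$ nor an extra eigenvalue.
\end{enumerate}
We do not decide the borderline cases for arbitrary integrable indices.

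The Liouville transformation is not available at this generality, and we regard \eqref{Q} as a Krein string instead. The uniqueness proofs use the interpolation and Wronskian arguments of \cite{act,ges,llwy}, with Krein's formula for the exponential type, or an energy estimate, in place of asymptotic expansions. The non-uniqueness proofs combine the Beurling--Malliavin multiplier theorem with a deformation of $\rho$ that stays in $L^1$. For smooth indices, non-uniqueness when $a>b$ is already suggested by \cite{wei,bck}. The link between mixed problems and completeness of exponentials is due, for Schr\"odinger operators, to Horv\'ath \cite{hor}; see also Makarov--Poltoratski \cite{mp}.

Section 2 collects facts on strings and entire functions and finds the type of the characteristic function. Section 3 estimates the initial solution in the Besov class. Section 4 constructs the deformation. Sections 5 and 6 treat the inverse problems by all eigenvalues and by a subspectrum.

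\section{Krein strings and the characteristic function}

Let $\cR=\{\rho\in L^1(0,b):\rho\ge0\}$, where functions equal almost everywhere are identified. Let $\cR_0$ consist of those $\rho\in\cR$ that are not identically $1$ on any interval $(b-\varepsilon,b)$. Thus $\rho\in\cR_0$ means that $b$ is the true radius of the scatterer. We write
\[
\lambda=k^2,\qquad x(r)=\int_0^r\sqrt{\rho(s)}\,ds,\qquad v(r,\lambda)=\frac{\sin kr}{k},\qquad F^*(k)=\overline{F(\bar k)} .
\]
Objects belonging to a second index $\tilde\rho$ carry a tilde. Let $u(r,\lambda)$ solve $-u''=\lambda\rho u$ with $u(0)=0$, $u'(0)=1$. The eigenvalues of $Q(\rho)$, always counted with multiplicity, are the zeros of
\[
D(\lambda)=v(b,\lambda)u'(b,\lambda)-v'(b,\lambda)u(b,\lambda).
\]
Note that $D(0)=0$.

The Cartwright class $\cC$ consists of the entire functions $F(k)$ of exponential type with $\int_\R\log^+|F(k)|(1+k^2)^{-1}dk<\infty$. It is an algebra closed under differentiation, and its elements are of bounded type in the upper half-plane $\C_+$. The mean type $\limsup_{y\to+\infty}y^{-1}\log|F(iy)|$ of a function of bounded type is additive under multiplication. We use the following classical results; see \cite{db,lev} for (C1) and (C2), \cite{bm1} for (C3), and \cite{dm,kk,kw} for (K1) and (K2).

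\begin{itemize}
\item[(C1)] If $F\in\cC\setminus\{0\}$ is even and has type $\tau$, then its mean type is $\tau$, $\log|F(k)|\le\tau|\im k|+o(|k|)$, and $F$ has $2\tau t/\pi+o(t)$ zeros in $|k|\le t$.
\item[(C2)] Let $F_1,F_2\in\cC$, where $F_2$ has no zeros in $\overline{\C_+}$. If the mean type of $F_1$ does not exceed that of $F_2$ and $F_1/F_2\in L^2(\R)$, then $F_1/F_2\in H^2=H^2(\C_+)$.
\item[(C3)] Given $F_1,\dots,F_n\in\cC$ and $\eta>0$, there is an entire $M\not\equiv0$ of type at most $\eta$ such that $M$ and all $MF_j$ are bounded on $\R$. We always take $M$ real and even, which is achieved by passing to $M(k)M(-k)M^*(k)M^*(-k)$.
\item[(K1)] A string is a length $\ell\in(0,\infty]$ together with a locally finite measure $m\geq 0$ on $[0,\ell)$. Let $w_1,w_2$ solve $-dw'=\lambda w\,dm$ with initial data $(1,0)$ and $(0,1)$. The Weyl function $\lim_{t\to\ell}w_2(t,\lambda)/w_1(t,\lambda)$ gives a bijection between strings and the nonzero functions $c+\int_{[0,\infty)}(t-\lambda)^{-1}d\varsigma(t)$ with $c\ge0$, $\varsigma\ge0$ and $\int(1+t)^{-1}d\varsigma<\infty$.
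\item[(K2)] If the Cauchy data at $r_0$ of a solution $w$ of $-w''=\lambda\rho w$ do not depend on $\lambda$, then $w(r,k^2)$ and $w'(r,k^2)$ belong to $\cC$ and have type at most $|x(r)-x(r_0)|$. For $r>0$, the type of $u(r,k^2)$ is exactly $x(r)$.
\end{itemize}
We also use the Phragm\'en--Lindel\"of theorem in the following form: an entire function of order less than $1$ that is bounded on the imaginary axis is constant.

Put $Y_1(r,k)=u'(r,k^2)$ and $Y_2(r,k)=ku(r,k^2)$. Then $Y_1'=-k\rho Y_2$ and $Y_2'=kY_1$, whence
\begin{equation}\label{kernel}
\begin{split}
K_r(k,\kappa)&:=\int_0^r\bigl(Y_1(s,k)Y_1(s,\kappa)+\rho(s)Y_2(s,k)Y_2(s,\kappa)\bigr)ds\\
&\phantom{:}=\frac{Y_2(r,k)Y_1(r,\kappa)-Y_1(r,k)Y_2(r,\kappa)}{k-\kappa}.
\end{split}
\end{equation}
For a given $A\in(0,b]$ define
\[
E(k)=Y_1(A,k)-iY_2(A,k).
\]
Taking $\kappa=\bar k$ in \eqref{kernel} gives $|E^*|<|E|$ in $\C_+$. Hence $E$ has no zeros in $\overline{\C_+}$, and by (K2) its mean type is $x(A)$. The de Branges space $\cH(E)$ consists of the entire $F$ with $F/E,F^*/E\in H^2$. With the norm of $L^2(\sigma)$, where
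\[
d\sigma=\frac{dk}{\pi|E(k)|^2},
\]
its reproducing kernel is $K_A(k,\bar\kappa)$ \cite{db}. Let $c(r,\lambda)$ be the solution with $c(0)=1$, $c'(0)=0$. Since $cu'-c'u=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Pi}
|E(k)|^{-2}\le\Pi(k):=c(A,k^2)^2+k^{-2}c'(A,k^2)^2\quad(k\in\R),\qquad \Pi\in\cC .
\end{equation}

For two indices we set
\[
W(\lambda)=u(b,\lambda)\tilde u'(b,\lambda)-u'(b,\lambda)\tilde u(b,\lambda).
\]

\begin{lemma}\label{wr}
Let $\rho,\tilde\rho\in\cR$.

{\rm(i)} Suppose that $D$ vanishes at $\mu$ to order at least $p$. Then $\tilde D$ does so if and only if $W$ does.

{\rm(ii)} If $\rho=\tilde\rho$ on $(A,b)$, then $W$ may be evaluated at $r=A$, and $W(k^2)\in\cC$ has type at most $x(A)+\tilde x(A)$.

{\rm(iii)} If $W\equiv0$, then $\rho=\tilde\rho$.
\end{lemma}

\begin{proof}
At $r=b$ we have $vW=u\tilde D-\tilde uD$ and $v'W=u'\tilde D-\tilde u'D$. Neither $v,v'$ nor $u,u'$ have a common zero, so (i) follows. In (ii) the Wronskian of $u$ and $\tilde u$ is constant on $[A,b]$, and (K2) applies. Finally, $u(b,\lambda)/u'(b,\lambda)$ is the Weyl function of the string of length $b$ with $dm=\rho(b-t)dt$. Thus (K1) gives (iii).
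\end{proof}

Taking $\tilde\rho\equiv1$, we see that $D\equiv0$ only if $\rho\equiv1$. Otherwise Hadamard's theorem gives, with $\lambda_j$ the eigenvalues,
\begin{equation}\label{had}
D(\lambda)=\gamma\lambda^s\prod_{\lambda_j\ne0}\Bigl(1-\frac{\lambda}{\lambda_j}\Bigr),\qquad s\ge1,\quad\gamma\in\R\setminus\{0\}.
\end{equation}

The next lemma is a form of local Borg--Marchenko uniqueness; compare \cite{lw}.

\begin{lemma}\label{type}
If $\rho\in\cR_0$, then $D(k^2)$ has type $a+b$. In particular, the eigenvalues determine $a$ within $\cR_0$.
\end{lemma}

\begin{proof}
Take $A=b$. The function $\Theta=E^*/E$ is inner in $\C_+$, and $\Theta(k)\Theta(-k)=1=\Theta(0)$. Suppose that its mean type is negative. Then $\Theta=e^{2i\eta k}\Theta_1$ for some $\eta\in(0,b)$ and a nonconstant inner function $\Theta_1$. The function $N=i(1-\Theta_1)/(1+\Theta_1)$ is meromorphic, odd, real on $\R$ and regular at $0$, and it maps $\C_+$ into itself. Therefore
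\[
\frac{N(k)}k=c_0+\sum_j\frac{c_j}{\kappa_j^2-\lambda},\qquad c_0,c_j\ge0,\quad\kappa_j>0,
\]
and by (K1) this is the Weyl function of a string. Place a segment of length $\eta$ and density $1$ in front of that string. The resulting Weyl function is
\[
\frac1k\,\frac{N+\tan k\eta}{1-N\tan k\eta}=\frac ik\,\frac{1-\Theta}{1+\Theta}=\frac{u(b,\lambda)}{u'(b,\lambda)} .
\]
By (K1), $\rho=1$ on $(b-\eta,b)$, a contradiction. Hence $E^*$ has mean type $a$. In the identity
\begin{equation}\label{DE}
2ikD(k^2)=e^{ikb}E(k)-e^{-ikb}E^*(k)
\end{equation}
the two terms on the right have mean types $a-b$ and $a+b$. The lemma now follows from (C1).
\end{proof}

\section{Estimates of the initial solution}

Let $\cB$ be the set of $\rho$ that lie between two positive constants and satisfy
\begin{equation}\label{besov}
\int_0^{b-h}|\rho(r+h)-\rho(r)|^2dr\le Ch,\qquad 0<h<b .
\end{equation}
Condition \eqref{besov} holds for functions of bounded variation, in particular for the piecewise $W_2^1$ indices of \cite{llwy}. It also holds for every $\rho\in C^{1/2}[0,b]$, so $\cB$ contains nowhere differentiable functions.

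\begin{lemma}\label{est}
Let $\rho\in\cB$ and $0<r_0\le b$. There are $C,c>0$ such that, for all large $k$ with $y:=\im k\ge|\re k|$,
\begin{align}
|u'(r,k^2)|+|ku(r,k^2)|&\le Ce^{yx(r)},\qquad 0\le r\le b,\label{upper}\\
\min\{|u'(r,k^2)|,|ku(r,k^2)|\}&\ge ce^{yx(r)},\qquad r_0\le r\le b.\label{lower}
\end{align}
\end{lemma}

\begin{proof}
Put $n=\sqrt\rho$ on $(0,b)$ and $n=1$ for $r>b$. Then $\|n(\cdot+h)-n\|^2\le Ch$ in $L^2(0,b)$. The average $q(r)=y\int_r^{r+1/y}n(t)\,dt$ lies between two positive constants and satisfies
\begin{equation}\label{Kf}
y\|q-n\|^2+y^{-1}\|q'\|^2\le C .
\end{equation}
Let $s=-ik$, so that $\re s=y\ge|\im s|$. The vector $V=(q^{-1/2}u',\,sq^{1/2}u)^T$ solves
\[
V'=\begin{pmatrix}-\beta&sn^2/q\\ sq&\beta\end{pmatrix}V,\qquad\beta=\frac{q'}{2q}.
\]
The Hermitian part of this matrix has eigenvalues $\pm(\beta^2+|\zeta|^2)^{1/2}$, where $\zeta=(sn^2/q+\bar sq)/2$. We have
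\[
\re\zeta=yn+\frac{y(n-q)^2}{2q},\qquad|\im\zeta|\le Cy|n-q| .
\]
Consequently
\[
(\log|V|)'\le\re\zeta+\frac{\beta^2+(\im\zeta)^2}{2\re\zeta}\le yn+C\bigl(y(n-q)^2+y^{-1}(q')^2\bigr).
\]
Integrating and using \eqref{Kf}, we obtain \eqref{upper}.

Next, $P=\re(su\overline{u'})$ satisfies $P(0)=0$ and
\[
P'=y\bigl(|u'|^2+n^2|su|^2\bigr)\ge2ynP .
\]
For a small fixed $\varepsilon>0$ we have $|u'|\ge1/2$ on $[0,\varepsilon/|k|]$, so $P(\varepsilon/|k|)\ge c$. Hence $|ku||u'|\ge P\ge ce^{2yx(r)}$ for $r\ge r_0$. Together with \eqref{upper}, this gives \eqref{lower}.
\end{proof}

\section{Deformation of the refractive index}

We now show that a small, decaying perturbation of $E$ again comes from an integrable index. The tool is an equation of Gelfand--Levitan type, written in the spectral variable as in the method of spectral mappings \cite{fre}. A Gelfand--Levitan procedure for strings was developed by Dym--Kravitsky \cite{dk}. We give a direct proof of the statement needed here.

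\begin{lemma}\label{def}
Let $\rho\in\cR$ and $0<A\le b$. There is $\varepsilon_0>0$ with the following property. Suppose that $G\in\cH(E)$ satisfies
\begin{equation}\label{G}
G(-k)=G^*(k),\quad G(0)=G'(0)=0,\quad
\varepsilon:=\sup_{k\in\R}(1+k^2)^2\Bigl|\frac{G(k)}{E(k)}\Bigr|\le\varepsilon_0 .
\end{equation}
Then there is $\tilde\rho\in\cR$ with $\tilde E=E+G$. It has the form
\begin{equation}\label{Phi}
\tilde\rho(\Phi(r))\,\Phi'(r)^2=\rho(r),
\end{equation}
where $\Phi$ is an increasing $C^1$ diffeomorphism of $[0,b]$, $\Phi(r)=r$ on $[A,b]$, $\Phi'$ is absolutely continuous, and $|\Phi''|\le C\varepsilon(1+\rho)$. In particular, $\tilde\rho=\rho$ on $(A,b)$ and $\tilde x(A)=x(A)$.
\end{lemma}

\begin{proof}
Take $\varepsilon_0\le1/2$ and put
\[
\hat E=E+G,\qquad d\nu=\frac1\pi\Bigl(\frac1{|\hat E|^2}-\frac1{|E|^2}\Bigr)dk,\qquad\langle z,w\rangle=\int_\R zw\,d\nu .
\]
The real measure $\nu$ is even, and $d|\nu|\le C\varepsilon(1+k^2)^{-2}d\sigma$. Hence $|\langle z,w\rangle|\le C\varepsilon\|z\|\|w\|$ in the space $\cX=L^2\bigl((1+k^2)^{-2}d\sigma\bigr)$.

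\emph{Step 1. The functions $Y_j(r,\cdot)$ and $kY_j(r,\cdot)$ are bounded in $\cX$, uniformly for $0\le r\le A$.} For $\xi=(\xi_1,\xi_2)\in L^2((0,A),ds)\oplus L^2((0,A),\rho\,ds)$ let
\[
\hat\xi(k)=\int_0^A\bigl(\xi_1(s)Y_1(s,k)+\rho(s)\xi_2(s)Y_2(s,k)\bigr)ds .
\]
By \eqref{kernel}, this map sends $(Y_1,Y_2)(\cdot,\bar\kappa)$ to the reproducing kernel $K_A(\cdot,\bar\kappa)$. It is therefore an isometry into $\cH(E)$ on the closed span of these vectors, and it vanishes on their orthogonal complement. Thus $\|\hat\xi\|_{L^2(\sigma)}\le\|\xi\|$. Now
\[
Y_2(r,k)=k\int_0^rY_1\,ds,\qquad Y_1(r,k)=Y_1(A,k)+k\int_r^A\rho Y_2\,ds,
\]
and $|Y_1(A,k)|\le|E(k)|$ on $\R$. It follows that $\int|Y_j(r,k)|^2(1+k^2)^{-1}d\sigma\le C$, which proves the claim. By the differential equations, $r\mapsto Y_j(r,\cdot)\in\cX$ is also absolutely continuous.

\emph{Step 2. The main equation.} Define $(\cK_rz)(k)=\langle K_r(k,\cdot),z\rangle$. By \eqref{kernel},
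\begin{equation}\label{Kop}
\cK_rz=\int_0^r\bigl(\langle Y_1(s),z\rangle Y_1(s)+\rho(s)\langle Y_2(s),z\rangle Y_2(s)\bigr)ds .
\end{equation}
So $\cK_r$ is absolutely continuous in $r$ in the operator norm of $\cX$, and $\|\cK_r\|\le C\varepsilon\le1/2$ if $\varepsilon_0$ is small. Let $Z_j(r)\in\cX$ be the unique solution of
\begin{equation}\label{main}
(I+\cK_r)Z_j(r)=Y_j(r),\qquad j=1,2 .
\end{equation}
It is real and absolutely continuous in $r$. By \eqref{Kop} and \eqref{main}, $Z_j(r,k)$ is jointly continuous and $kZ_j(r)$ is bounded in $\cX$. Since $\cK_r$ commutes with the reflection $k\mapsto-k$, $Z_1$ is even and $Z_2$ is odd. Therefore $\langle Y_1,Z_2\rangle=\langle Y_2,Z_1\rangle=0$. Put $m_j(r)=\langle Y_j(r),Z_j(r)\rangle$; these functions are $O(\varepsilon)$ uniformly in $r$.

The second expression in \eqref{kernel} gives
\[
(I+\cK_r)(kZ_1)=kY_1-m_1Y_2,\qquad(I+\cK_r)(kZ_2)=kY_2+m_2Y_1 .
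\]
Differentiating \eqref{main} in $r$ gives
\[
(I+\cK_r)Z_1'=-k\rho Y_2-m_1Y_1,\qquad(I+\cK_r)Z_2'=kY_1-\rho m_2Y_2 .
\]
Set $p=\rho m_2-m_1\in L^1(0,A)$. Combining the four identities, we find
\[
(I+\cK_r)(Z_1'+\rho kZ_2)=pY_1,\qquad (I+\cK_r)(Z_2'-kZ_1)=-pY_2 .
\]
Hence
\begin{equation}\label{Z}
Z_1'=-k\rho Z_2+pZ_1,\qquad Z_2'=kZ_1-pZ_2,\qquad Z_1(0)=1,\quad Z_2(0)=0 .
\end{equation}
In integrated form, \eqref{Z} holds for almost every real $k$, and so for every real $k$ by continuity.

\emph{Step 3. The new index.} Let $\phi(r)=\exp\int_0^rp$ and $\Phi(r)=\int_0^r\phi^2$ for $r\le A$, and define $\tilde\rho\in L^1(0,\Phi(A))$ by \eqref{Phi}. By \eqref{Z}, the functions $Z_1/\phi$ and $\phi Z_2$ of the variable $\Phi(r)$ solve the initial value problem for $\tilde Y_1,\tilde Y_2$. Thus
\begin{equation}\label{new}
\tilde u'(\Phi(r),k^2)=Z_1(r,k)/\phi(r),\qquad k\tilde u(\Phi(r),k^2)=\phi(r)Z_2(r,k).
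\end{equation}

\emph{Step 4. The endpoint.} Fix $k\in\R$ and let $F=K_A(k,\cdot)\in\cH(E)$, which is real on $\R$. Then
\[
(\cK_A\hat E)(k)=\frac1\pi\overline{\int_\R\frac FE\Bigl(\frac E{\hat E}-1\Bigr)d\kappa}-\int_\R FG\,d\sigma .
\]
The function $G/E\in H^2$ is bounded by $1/2$ on $\R$, hence in $\C_+$, and so $E/\hat E-1\in H^2$. The first integral is that of a product of two $H^2$ functions, so it vanishes. The second equals $G(k)$. Therefore $(I+\cK_A)\hat E=E$, and \eqref{main} yields
\[
Z_1(A,k)-iZ_2(A,k)=\hat E(k).
\]
By \eqref{G}, $\hat E(k)=1-ikA+O(k^2)$. Letting $k\to0$ in \eqref{new}, we obtain first $\phi(A)=1$ and then $\Phi(A)=A$. Hence $\tilde E=\hat E$. It remains to set $\Phi(r)=r$ on $[A,b]$ and to note that $\Phi''=2p\phi^2$ on $(0,A)$.
\end{proof}

\begin{remark}\label{class}
Formula \eqref{Phi} preserves positivity, boundedness and continuity. If $\rho$ is bounded, then $\Phi'$ is Lipschitz. In that case \eqref{Phi} also preserves bounded variation and piecewise $W_2^1$ regularity, with the same number of jumps and the same jump ratios. So the families constructed below do not leave the class of \cite{llwy} if they start in it.
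\end{remark}

We denote by $\mathcal S_\eta$ the space of Fourier transforms of real even functions in $C_c^\infty(-\eta,\eta)$. By an \emph{infinite-dimensional family through $\rho$} we mean pairwise distinct indices $\rho_g$ of the form \eqref{Phi}, with $\rho_0=\rho$, where $g$ runs over a ball centred at $0$ in an infinite-dimensional normed space.

\section{Inverse problems by all eigenvalues}

\begin{lemma}\label{f}
Let $\rho,\tilde\rho\in\cR$ have the same eigenvalues, $\rho\not\equiv1$, and put $t=\tilde\gamma/\gamma$. There is an entire function $f(\lambda)$ of order at most $1/2$ with $f(0)=1-t$ such that, at $r=b$,
\begin{equation}\label{par}
\tilde u=tu+fv,\qquad\tilde u'=tu'+fv' .
\end{equation}
Moreover $W=-fD$, and for large purely imaginary $\lambda$,
\begin{equation}\label{fb}
|f(\lambda)|\le C\bigl(|u'(b,\lambda)|+|\tilde u'(b,\lambda)|\bigr)e^{-b|\im k|}.
\end{equation}
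\end{lemma}

\begin{proof}
By \eqref{had} we have $\tilde D=tD$, that is, $v(\tilde u'-tu')=v'(\tilde u-tu)$. Since $\lambda v^2+(v')^2=1$, the function $f=\lambda v(\tilde u-tu)+v'(\tilde u'-tu')$ satisfies \eqref{par}. The other assertions follow from \eqref{par} and $v'(b,\lambda)=\cos kb$.
\end{proof}

We begin with the case $a<b$.

\begin{theorem}\label{less}
Let $\rho,\tilde\rho\in\cR$ have the same special transmission eigenvalues, and let $a<b$. Assume either that $\tilde a<b$ or that $\rho,\tilde\rho\in\cR_0$. Then $\rho=\tilde\rho$.
\end{theorem}

\begin{proof}
By Lemma \ref{type}, $\tilde a<b$ in both cases. On the imaginary $\lambda$-axis we have $|k|=\sqrt2\,|\im k|$. Hence (K2), (C1) and \eqref{fb} give
\[
|f(\lambda)|\le C\exp\bigl((\max\{a,\tilde a\}-b+o(1))|\im k|\bigr)\to0
\]
along this axis. Therefore $f\equiv0$ and $W\equiv0$, and Lemma \ref{wr} applies.
\end{proof}

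\begin{remark}
Some assumption on $\tilde\rho$ is necessary. Let $b=2$ and $\rho\equiv1/4$, and let $\tilde\rho=4$ on $(0,1)$ and $\tilde\rho=1$ on $(1,2)$. Then $a=1$ and $\tilde a=3$, but
\[
D=\frac{2\sin^3k}{k},\qquad \tilde D=-\frac{\sin^3k}{k}.
\]
\end{remark}

For $a=b$ we obtain the following extension of \cite[Theorem 5.5]{llwy}. Conditions (ii) and (iii) of that theorem are contained in the cases $\alpha=0$ and $\alpha\in\mathbb N$ of (ii) below.

\begin{theorem}\label{equal}
Let $\rho,\tilde\rho\in\cB$ have the same special transmission eigenvalues, with $\rho\not\equiv1$ and $a,\tilde a\le b$. Then $\rho=\tilde\rho$ under either of the following conditions:

{\rm(i)} $\gamma=\tilde\gamma$;

{\rm(ii)} for some real $\alpha\ge0$, the functions $(\rho(r)-1)/(b-r)^\alpha$ and $(\tilde\rho(r)-1)/(b-r)^\alpha$ have the same finite nonzero limit as $r\to b-$.
\end{theorem}

\begin{proof}
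By \eqref{upper} and \eqref{fb}, $f$ is bounded on the imaginary axis. Hence $f\equiv1-t$ and $W=(t-1)D$. By Lemma \ref{wr} it suffices to show that $t=1$, and this is (i).

Assume (ii) and take $\lambda=-y^2$ with $y\to+\infty$. Differentiating the two Wronskians in $r$ turns $W=(t-1)D$ into
\begin{equation}\label{tt}
\int_0^b(\tilde\rho-\rho)u\tilde u\,dr=(t-1)\int_0^b(\rho-1)uv\,dr .
\end{equation}
The functions $u,\tilde u,v$ are positive for $r>0$. By \eqref{upper}, both $u\tilde u$ and $uv$ are at most $Cy^{-2}e^{(a+b)y}e^{-cy(b-r)}$. Since $\tilde\rho-\rho=o((b-r)^\alpha)$, the left side of \eqref{tt} is $o(y^{-3-\alpha}e^{(a+b)y})$.

On the right side, $\rho-1$ has one sign on some interval $(b-\varepsilon,b)$, and the rest of $(0,b)$ contributes $O(e^{(a+b-c\varepsilon)y})$. By \eqref{lower}, the interval $(b-1/y,b)$ alone contributes at least $cy^{-3-\alpha}e^{(a+b)y}$ in modulus. Therefore $t=1$.
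\end{proof}

The next theorem allows $\rho$ to be known on an outer layer $(A,b)$. Part (i) with $A=b$ is the converse to Theorem \ref{less}.

\begin{theorem}\label{greater}
Let $\rho\in\cR$, $0<A\le b$ and $L=\int_A^b\sqrt\rho\,dr$.

{\rm(i)} If $2L<a-b$, there is an infinite-dimensional family through $\rho$ whose members coincide with $\rho$ on $(A,b)$ and have the same $a$, the same $\gamma$ and the same special transmission eigenvalues. In particular, no index with $a>b$ is determined by these eigenvalues.

{\rm(ii)} If $2L>a-b$, $A<b$ and $\rho\in\cR_0$, then $\rho$ is determined in $\cR$ by its restriction to $(A,b)$ and its special transmission eigenvalues.
\end{theorem}

\begin{proof}
(i) Let $\psi(r,\lambda)$ solve $-\psi''=\lambda\rho\psi$ with $\psi(b)=v(b)$ and $\psi'(b)=v'(b)$. Put
\[
\Psi(k)=\psi'(A,k^2)-ik\psi(A,k^2).
\]
By (K2), $\Psi\in\cC$ has type at most $b+L$, and $b+L<a-L=x(A)$. Fix $\eta>0$ with $b+L+2\eta<x(A)$. Let $M$ be a multiplier from (C3), of type at most $\eta$, for the function $\Psi(1+\Pi)$. For $g\in\mathcal S_\eta$ define
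\[
G(k)=k^2g(k)M(k)\Psi(k).
\]
By \eqref{Pi}, $|G/E|\le Ck^2|g|$ on $\R$. The type of $G$ is less than $x(A)$, so $G\in\cH(E)$ by (C2). The conditions \eqref{G} hold whenever $\sup_\R(1+k^2)^3|g|$ is small.

Lemma \ref{def} then gives an index $\tilde\rho=\rho_g$, and different $g$ give different $\tilde E$. Comparing Cauchy data at $A$, we see that $\tilde u=u+k^2gM\psi$ on $[A,b]$. Therefore
\[
\tilde D=D+k^2gM\,(v\psi'-v'\psi)\big|_{r=b}=D .
\]

(ii) Let $\tilde\rho\in\cR$ have the same data. Then $\tilde\rho\in\cR_0$, so $\tilde a=a$ by Lemma \ref{type}. By Lemma \ref{wr}, $W(k^2)$ has type at most $2(a-L)<a+b$ and vanishes at all zeros of $D(k^2)$, with multiplicity. The latter function has type $a+b$. Counting zeros by (C1) gives $W\equiv0$.
\end{proof}

\section{Inverse problems by a subspectrum}

Let $\rho\not\equiv1$. A \emph{subspectrum} of $Q(\rho)$ is a sequence $\Lambda$ of eigenvalues in which no eigenvalue is repeated more often than its multiplicity. Consider the real entire functions $F(\lambda)\not\equiv0$ that vanish on $\Lambda$, with multiplicity, and satisfy $F(k^2)\in\cC$. One of them is $D$. Let $\tau(\Lambda)$ be the infimum of the types of the functions $F(k^2)$. By (C1),
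\begin{equation}\label{dens}
\tau(\Lambda)\ge\pi\limsup_{t\to\infty}\frac{\#\{\mu\in\Lambda:|\mu|\le t^2\}}{t}.
\end{equation}
If $\Lambda$ is closed under conjugation, $\tau(\Lambda)$ is the completeness radius of the exponentials with frequencies $\pm\sqrt\mu$, $\mu\in\Lambda$. Beurling and Malliavin \cite{bm2} expressed this radius as a density, but we shall not need their formula.

\begin{theorem}\label{sub}
Let $\rho\in\cR$, $\rho\not\equiv1$, and $0<A\le b$. Let $\Lambda$ be a subspectrum of $Q(\rho)$.

{\rm(i)} Suppose that $\tilde\rho\in\cR$ coincides with $\rho$ on $(A,b)$ and that $\Lambda$ is a subspectrum of $Q(\tilde\rho)$. If $x(A)+\tilde x(A)<\tau(\Lambda)$, then $\rho=\tilde\rho$.

{\rm(ii)} If $2x(A)>\tau(\Lambda)$, there is an infinite-dimensional family through $\rho$ whose members coincide with $\rho$ on $(A,b)$, have the same $x(A)$, and have $\Lambda$ as a subspectrum.
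\end{theorem}

\begin{proof}
(i) By Lemma \ref{wr}, $W$ vanishes on $\Lambda$ and $W(k^2)$ has type less than $\tau(\Lambda)$. Hence $W\equiv0$.

(ii) Choose $F$ as in the definition of $\tau(\Lambda)$, with $F(k^2)$ of type $\tau<2x(A)$. Fix $\eta>0$ with $\tau+3\eta<2x(A)$. Put $H_0=k^3F(k^2)$ and $N=EE^*$. Let $M$ be a multiplier from (C3), of type at most $\eta$, for the functions $H_0\Pi$, $H_0'\Pi$ and $H_0N'\Pi^2$. Its derivative is bounded on $\R$ by Bernstein's inequality. For $g\in\mathcal S_\eta$ set
\[
H=H_0M^2g,\qquad\omega=\frac HN\Big|_{\R} .
\]
The function $\omega$ is real and odd, it is $O(k^3)$ at $0$, and $|\omega|+|\omega'|\le C(|g|+|g'|)$ by \eqref{Pi}. We restrict $g$ to the infinite-dimensional subspace on which
\begin{equation}\label{mom}
\int_\R t^j\omega(t)\,dt=0,\qquad j=-1,1,3 .
\end{equation}
For $j=0,2$ these integrals vanish by parity. Thus the Cauchy integral
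\[
h(k)=\frac1\pi\int_\R\frac{\omega(t)}{t-k}\,dt,\qquad k\in\C_+,
\]
satisfies
\[
k^4h(k)=\frac1\pi\int_\R\frac{t^4\omega(t)}{t-k}\,dt .
\]
Both $\omega$ and $t^4\omega$ belong to $W_2^1(\R)$. Therefore $h\in H^2$ is continuous in $\overline{\C_+}$, $\im h=\omega$ on $\R$, and
\begin{equation}\label{hb}
\sup_\R(1+k^2)^2|h|\le C\|(1+t^4)(|g|+|g'|)\|_{L^2(\R)} .
\end{equation}

Define $G=Eh$ in $\overline{\C_+}$ and $G=Eh^*+2iH/E^*$ in $\overline{\C_-}$. The two definitions agree on $\R$, so $G$ is entire. In $\C_+$ we have
\[
\frac GE=h,\qquad\frac{G^*}E=\frac{E^*}Eh-\frac{2iH}{E^2}.
\]
The type of $H$ is less than $2x(A)$, and $|H/E^2|=|\omega|$ on $\R$. By (C2), $H/E^2\in H^2$, and hence $G\in\cH(E)$.

Since $\omega$ is odd, $h(-\bar k)=\overline{h(k)}$, so $G(-k)=G^*(k)$. This symmetry also shows that $h'(0)$ is purely imaginary, whence $h'(0)=i\omega'(0)=0$. Moreover $h(0)=0$ by \eqref{mom}. Thus \eqref{G} holds whenever the norm on the right of \eqref{hb} is small.

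Let $\tilde\rho=\rho_g$ be given by Lemma \ref{def}. For real $k$, evaluating $W$ at $A$ gives
\[
kW(k^2)=\im(\tilde E\overline E)=|E|^2\im h=H(k).
\]
Hence $W$ vanishes on $\Lambda$, and by Lemma \ref{wr}(i) so does $\tilde D$. Different $g$ give different $W$, and therefore different indices.
\end{proof}

We finally turn to real eigenvalues. Let $\delta=|a-b|>0$ and $\chi=\operatorname{sgn}(a-b)$. For $k\ge0$ write
\[
u'(b,k^2)-iku(b,k^2)=R(k)e^{-i\theta(k)},\qquad R>0,\quad\theta(0)=0,
\]
with $\theta$ continuous. By \eqref{kernel}, $\theta'=K_b(k,k)/R^2>0$. The zeros of $u(b,\cdot)$ are positive and simple, and $\lfloor\theta(k)/\pi\rfloor$ of them lie in $(0,k^2]$. Thus $\theta(k)=ak+o(k)$ by (C1) and (K2). Also, by \eqref{DE},
\[
kD(k^2)=R(k)\sin(kb-\theta(k)).
\]
For $m\ge1$, let $k_m$ be the least positive solution of $\chi(\theta(k)-kb)=m\pi$. The numbers $\mu_m=k_m^2$ are distinct positive eigenvalues, and $k_m\sim m\pi/\delta$. We call $\{\mu_m\}_{m\ge1}$ the \emph{principal subspectrum}. It exists for every $\rho\in\cR$ with $a\ne b$.

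\begin{theorem}\label{real}
Let $\rho,\tilde\rho\in\cR$ coincide on $(A,b)$, where $0<A\le b$, and let $\delta=|a-b|>0$. Suppose that the principal subspectrum $\{\mu_m\}_{m\ge1}$ of $Q(\rho)$ is a subspectrum of $Q(\tilde\rho)$. Then $\rho=\tilde\rho$ under either of the following conditions:

{\rm(i)} $x(A)+\tilde x(A)<\delta$;

{\rm(ii)} $x(A)+\tilde x(A)=\delta$ and $\rho,\tilde\rho\in\cB$.

\noindent The same conclusions hold for any common subspectrum $\{\mu_m\}_{m\ge1}$ of nonzero eigenvalues such that
\begin{equation}\label{almost}
0<\mu_m\le\Bigl(m+\frac12\Bigr)^2\frac{\pi^2}{\delta^2}\qquad\text{for all large }m .
\end{equation}
\end{theorem}

\begin{proof}
For both kinds of sequences, \eqref{dens} gives $\tau(\{\mu_m\})\ge\delta$. So (i) follows from Theorem \ref{sub}.

Assume (ii) and put
\[
P(\lambda)=\lambda\prod_{m\ge1}\Bigl(1-\frac\lambda{\mu_m}\Bigr).
\]
Since $W(0)=0$, Lemma \ref{wr} shows that $W/P$ is entire, and its order is at most $1/2$. Let $\lambda=i\xi$ with $\xi$ real and $|\xi|$ large, and let $y=|\im k|$. By \eqref{upper} at $r=A$,
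\[
|W(i\xi)|\le C|k|^{-1}e^{\delta y}.
\]
It is therefore enough to prove that
\begin{equation}\label{Pl}
|P(i\xi)|\ge ce^{\delta y},
\end{equation}
for then $W/P\to0$ on the imaginary axis and $W\equiv0$.

Under \eqref{almost}, the bound \eqref{Pl} follows by comparing $P$, factor by factor, with
\[
\cos\delta k=\prod_{m\ge0}\Bigl(1-\frac{\lambda\delta^2}{(m+1/2)^2\pi^2}\Bigr).
\]

For the principal subspectrum, let $n(t)$, $n_u(t)$ and $n_v(t)$ count the $\mu_m$, the zeros of $u(b,\cdot)$ and the zeros of $v(b,\cdot)$ in $(0,t]$. Choose $t_0>0$ below all these zeros. By the intermediate value theorem,
\[
n(k^2)\ge\Bigl\lfloor\frac{\chi(\theta(k)-kb)}\pi\Bigr\rfloor\ge\chi\bigl(n_u(k^2)-n_v(k^2)\bigr)-1 .
\]
Hence $n\ge\chi(n_u-n_v)-\mathbf 1_{[t_0,\infty)}$ on $(0,\infty)$. We integrate this inequality against the positive kernel in the identity
\[
\log\Bigl|1-\frac{i\xi}\mu\Bigr|=\int_\mu^\infty\frac{\xi^2\,dt}{t(t^2+\xi^2)},\qquad\mu>0 .
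\]
Using the Hadamard products of $u(b,\cdot)$ and $v(b,\cdot)$, together with $u(b,0)=v(b,0)=b$, we obtain
\[
|P(i\xi)|\ge\frac{|\xi|}{|1-i\xi/t_0|}\left|\frac{u(b,i\xi)}{v(b,i\xi)}\right|^{\chi}.
\]
By Lemma \ref{est}, $|u(b,i\xi)/v(b,i\xi)|$ lies between two positive multiples of $e^{(a-b)y}$. This proves \eqref{Pl}.
\end{proof}

\begin{remark}
In \cite[Theorem 6.6]{llwy} the number $a$ is known, $x(A)=\delta/2$ in cases (1)--(3), and $A=b$, $2a<\delta$ in case (4). The almost real subspectrum used there satisfies \eqref{almost}. Hence Theorem \ref{real} covers all four cases. The condition $\rho(b)=1$ is not needed, and the role of the extra eigenvalue in cases (2) and (3) is played by $\lambda=0$, which is common to all indices. Part (i) shows also that the positive eigenvalues alone determine $\rho$ among all integrable indices with $a<b/3$.
\end{remark}

\end{document}
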